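# Slower prey can escape: the critical rate of chase-escape on lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In chase-escape, red spreads to empty sites at rate $\lambda$ and blue consumes adjacent red sites at rate $1$. We prove that red can survive on $\mathbb Z^d$ while strictly slower than blue, for every $d\ge 12$, and that the critical rate is $(1+o(1))/(8d)$ as $d\to\infty$. This answers a question of Durrett, Junge and Tang and proves their high-dimensional conjecture, with the sharp constant. Slower red also survives on sufficiently spread-out lattices in every dimension $d\ge2$.

## 1. Introduction

Each vertex of a graph is white, red or blue. A red vertex turns each white neighbour red at rate $\lambda$. A blue vertex turns each red neighbour blue at rate $1$. Initially the origin is red, an extra vertex $\mathfrak b$ attached to the origin is blue, and all other vertices are white.

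Let $A$ be the event that red is present at all times. Since $P_\lambda(A)$ is not known to be monotone in $\lambda$, there are two critical values:
$$\lambda_-=\inf\{\lambda:P_\lambda(A)>0\}\ \le\ \lambda_+=\sup\{\lambda:P_\lambda(A)=0\}.$$
The value called $\lambda_c$ in [DJT] is $\lambda_+$.

### Previous results

Kordzakhia [Ko] found the critical value $2m-1-2\sqrt{m^2-m}$ on the $m$-ary tree, and Bordenave [Bo] treated the critical case. The large-degree limit is the *birth-and-assassination process*. In it, each red individual has children at rate $a$ and turns blue at rate $1$ once its parent is blue. Its survival probability $\theta(a)$ is positive for $a>1/4$ and zero for $a<1/4$ [AK]. There are also results for the complete graph [Kor] and the configuration model [BHJR].

On $\mathbb Z^d$, the best bounds I know of are those of Durrett, Junge and Tang [DJT]:
$$\frac1{8d}<4d-1-2\sqrt{4d^2-2d}\le\lambda_-(\mathbb Z^d)\le\lambda_+(\mathbb Z^d)\le 1. \tag{1}$$
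They asked for a proof of survival for any pair $(d,\lambda)$ with $\lambda\le1$, and conjectured that the critical value tends to $0$ as $d\to\infty$. They proved survival of slower red only for an oriented variant with atomic passage times. The percolation comparison in [B+] needs large $\lambda$.

Kordzakhia and Martin conjectured that $\lambda_+(\mathbb Z^2)<1$ (see [Kor, TKL]). Simulations give a value close to $1/2$ [TKL, KGD].

### New results

**Theorem 1.** There is an absolute constant $K$ such that, for all large $d$,
$$\frac1{8d}<\lambda_-(\mathbb Z^d)\le\lambda_+(\mathbb Z^d)\le\frac1{8d}\Big(1+K\frac{\log\log d}{\log d}\Big).$$
Moreover, $P_{a/(2d)}(A)\to\theta(a)$ as $d\to\infty$, for each $a>1/4$.

**Theorem 2.** On $\mathbb Z^d$ with $d\ge12$, and on the slab $\mathbb Z^2\times\{0,1\}^m$ with $m\ge20$, we have $P_\lambda(A)>0$ for every $\lambda\ge0.99$.

Let $\mathbb Z^d_R$ be the graph on $\mathbb Z^d$ joining distinct points at sup-distance at most $R$.

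**Theorem 3.** For each $d\ge2$ and all large $R$, $\ \lambda_+(\mathbb Z^d_R)\le C_dR^{-d/5}$.

Thus the Kordzakhia–Martin phenomenon occurs on some two-dimensional lattices, whereas the ladder has critical value $1$ [DJT]. I do not settle the nearest-neighbour cases $2\le d\le11$, nor monotonicity in $\lambda$.

### Method

Extra red vertices give blue extra routes. One therefore cannot discard part of the red growth and study the rest. Section 2 gets around this: if a local failure is unlikely against every adaptive adversary controlling the exterior, then failures in disjoint regions are dominated by independent percolation.

The sharp constant comes from a *population gap* for the columns $\{x\}\times\mathbb Z^{d-2}$. A set of size polynomial in $d$ is so sparse that most of its vertices reproduce as on a tree. Above $1/(8d)$, such a set would have more descendants in a fixed later generation than it has members. So a column is unlikely to end with an intermediate population, and large populations propagate from column to column.

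## 2. Tools

A vertex is *occupied* if it is red or blue. A configuration is *finite* if it has finitely many occupied vertices. A transition is either a *birth*, from a specified red *parent* to a white neighbour, or a *death*, in which a red vertex turns blue. On $A^c$ the process stops in a finite final configuration with no red.

By the Markov property, it suffices to prove survival from any configuration that is reached with positive probability.

### Comparison with independent percolation

**Lemma 4.** Let $U_1,\dots,U_n$ be nonnegative functions of the sequence of transitions made so far. Suppose that, at every stage, each available transition is assigned to at most one index, in such a way that:

- (a) a transition not assigned to $i$ does not increase $U_i$;
- (b) the sum of $(\text{rate})\times(\text{change in }U_i)$ over the transitions assigned to $i$ is at most $0$.

On $A^c$, let $B$ be the set of $i$ for which the final value of $U_i$ is at least $1$. Let $B'$ contain each $i$ independently with probability $\min(1,U_i^{\rm initial})$. Then, for every increasing family $\mathcal E$ of subsets of $\{1,\dots,n\}$,
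$$P(A^c,\ B\in\mathcal E)\le P(B'\in\mathcal E).$$

*Proof.* Replacing $U_i$ by $\min(U_i,1)$ preserves (a) and (b). Let $f(u)$ be the probability of $\mathcal E$ under the product measure with parameters $u\in[0,1]^n$. This function is nondecreasing and affine in each coordinate.

By (a), a transition assigned to $i$ changes $f(U)$ by at most $\partial_if(U)$ times the change in $U_i$. An unassigned transition does not increase $f(U)$. By (b), $f(U)$ is a nonnegative supermartingale along the jump chain. Its final value is $1$ on $A^c\cap\{B\in\mathcal E\}$. ∎

### Controlled processes

Dynamic programming supplies such functions. Let $W$ be a set of lattice vertices, and let $\mathcal B$ be a set of finite configurations on $W$ with no red vertex.

In a *controlled process*, the vertices of $W$ follow the chase-escape rules and an adversary sets the colours outside $W$. At time $0$, and after each transition in $W$, the adversary chooses a finite exterior configuration as a function of the configurations seen so far in $W$. The vertex $\mathfrak b$ stays blue. Let $V(\eta)$ be the supremum, over adversaries, of the probability of hitting $\mathcal B$ from $\eta$.

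The adversary may use any given exterior until the first transition and play nearly optimally afterwards. Hence, in the true process, $V$ evaluated at the configuration on $W$ satisfies (a) and (b) when the transitions at vertices of $W$ are assigned to it. Also $V=1$ on $\mathcal B$.

In bounding $V$, we may assume that the adversary makes the exterior lattice white once $\mathcal B$ is hit. By monotone convergence, we may assume it also does so after some fixed number of transitions. The controlled process then does not explode, and hitting $\mathcal B$ means ending in $\mathcal B$.

A *$*$-circuit* in $\mathbb Z^2$ is a circuit in which diagonal steps are allowed. We use the standard fact that a finite connected set is surrounded by a $*$-circuit of sites that lie outside it and are adjacent to it.

**Lemma 5.** For $x\in\mathbb Z^2$, let $(W_x,\mathcal B_x)$ be as above, with $W_x\cap W_y=\emptyset$ when $\|x-y\|_\infty>8$. Suppose that each $V_x$ is at most $q$ at the initial configuration. Call $x$ *bad* if the process dies out and its final configuration on $W_x$ lies in $\mathcal B_x$. Then the probability that $0$ is bad, or is surrounded by a $*$-circuit of bad sites, is at most
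$$\phi(q):=q+\sum_{n\ge4}n8^nq^{n/289},$$
which tends to $0$ as $q\to0$.

*Proof.* At most $n8^n$ $*$-circuits of length $n$ surround $0$. Each contains at least $n/17^2$ sites whose sets $W_x$ are disjoint. Apply Lemma 4 to these sites. ∎

### Small sets are sparse

Let $e(S)$ be the number of edges inside $S$. Let $\mathsf P$ be the transition operator of simple random walk on $\mathbb Z^d$. Both parts of the next lemma are standard.

**Lemma 6.**

1. Every finite nonempty subset $S$ of $\mathbb Z^d$, or of a hypercube, has $e(S)\le\frac12|S|\log_2|S|$.
2. If $f$ is supported on $S\subset\mathbb Z^d$, then $\|\mathsf Pf\|_2^2\le\frac2d\log_2\big((2d+1)|S|\big)\|f\|_2^2$.

*Proof.* For the first part, cut $S$ by a coordinate hyperplane into nonempty parts of sizes $a\le b$. At most $a$ edges cross the cut, and
$$a\log_2a+b\log_2b+2a\le(a+b)\log_2(a+b).$$
Induction gives the claim.

For the second part, let $S^+$ consist of $S$ and its neighbours, and put $h=\log_2|S^+|$. By the first part, every subgraph of $S^+$ has a vertex of degree at most $h$. Removing such vertices in turn orients the edges of $S^+$ with out-degrees at most $h$. So the adjacency matrix of $S^+$ is $M+M^{\mathsf T}$, where $M$ has row sums at most $h$ and column sums at most $2d$. Hence $\|M\|\le\sqrt{2dh}$, and the bound follows. ∎

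## 3. Proof of Theorem 2

Write the graph as $\mathbb Z^2\times F$, where $F$ is $\mathbb Z^{d-2}$ or $\{0,1\}^m$. In both cases $F$ has degree at least $20$. Let $N_x$ be the current number of occupied vertices in the *column* $H_x=\{x\}\times F$.

Start from the configuration in which the origin and its neighbour in $H_{e_1}$ are red and all other lattice vertices are white. Assign each birth to the column of the parent, and each death to the column of the dying vertex.

For a red vertex $v$, let $D_v$ be its number of blue neighbours in its own column. Freeze this value when $v$ dies. Put $\rho=0.49$ and define
$$g(D)=\begin{cases}\dfrac{21+D}{6+2D},&0\le D\le3,\\[2mm] 2e^{-(D-3)/8},&D\ge3,\end{cases}\qquad h(D)=1+\frac{0.99}{3+D}.$$
For $D\ge3$, $\log g$ follows the tangent line at $3$ of the logarithm of the first formula. Both $g$ and $h$ are therefore decreasing and log-convex. Moreover,
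$$\kappa\,(g(D)-1)\le\tfrac12(15-D)\qquad\text{whenever }D\le\kappa\le D+3. \tag{2}$$
For $D\le15$ this follows from $g(D)\le\frac{21+D}{6+2D}$. For $D>15$ it follows from $g(D)<\frac12$.

Set $U_0\equiv1$. For $x\ne0$, set $U_x=X_x+\sum_{y\sim x}Y_{xy}$, where
$$X_x=\tfrac27\,\mathbf 1\{N_x\le31\text{ and }N_y=0\text{ for some }y\sim x\}\;\rho^{\max(N_x,1)-1}\prod_v g(D_v),$$
$$Y_{xy}=\tfrac1{150}\,\mathbf 1\{N_y=0\}\prod_v h(D_v).$$
The products run over the blue vertices of $H_x$. Initially $U_x\le\frac27+\frac4{150}<0.313$ for $x\neq0$. Births never increase these functions, so (a) holds.

**Condition (b).** While a column adjacent to $H_x$ is empty, a red vertex $v\in H_x$ dies at a rate $\kappa_v\in[D_v,D_v+3]$.

If $Y_{xy}>0$, then $v$ gives birth into $H_y$ at rate $\lambda$, and this sets $Y_{xy}$ to $0$. The contribution of $v$ to the drift of $Y_{xy}$ is thus $Y_{xy}[\kappa_v(h(D_v)-1)-\lambda]\le0$.

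If $X_x>0$, then $H_x$ has at most $31$ red vertices. By Lemma 6 they have, on average, at most $5$ red neighbours in $H_x$. So there are at least $\sum_{v\text{ red}}(15-D_v)$ red–white edges inside $H_x$. A birth along one of them multiplies $X_x$ by at most $\rho$, and $\lambda(1-\rho)>\frac12$. By (2), these births outweigh the deaths. This proves (b).

**Final values.** Suppose that the process dies out with $N_x=n\ge1$ and with an adjacent column empty. We claim that $U_x\ge1$.

Each edge between occupied vertices of $H_x$ is counted once in $\sum_vD_v$. So the average of the $D_v$ is at most $D(n):=\frac12\log_2n$. If $n\le31$, Jensen's inequality gives $X_x\ge[\rho g(D(n))]^n/1.715$. The following table shows that this is at least $1$.

| $n$ | $\rho g(D(n))$ is at least | its $n$th power is at least |
|---|---|---|
| 1 | 1.715 | 1.715 |
| 2–4 | 1.347 | 1.81 |
| 5–16 | 1.127 | 1.81 |
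| 17–31 | 1.046 | 1.78 |

For $n\ge32$, the quantity $h(D(n))^n$ increases with $n$, and at $n=32$ it equals $1.18^{32}>150$. So $Y_{xy}\ge1$ for the empty column $y$. This proves the claim.

Consequently, on $A^c$, a nonempty column with final value $U_x<1$ has four nonempty neighbours. The cluster of $e_1$ in $\{x:U_x<1\}$ is therefore finite.

Apply Lemma 4 in increasing boxes. It bounds $P(A^c)$ by the probability that $e_1$ is not in an infinite cluster of independent site percolation on $\mathbb Z^2\setminus\{0\}$ with parameter $0.687$. Wierman [W] proved that the site percolation threshold of $\mathbb Z^2$ is less than $0.68$. Hence $P(A^c)<1$. ∎

## 4. Proof of Theorem 1

Throughout this section, $d$ is large and $c,C$ denote positive absolute constants. Columns are $H_x=\{x\}\times\mathbb Z^{d-2}$, and $N_x$ is as in Section 3. Put
$$\varepsilon=K\frac{\log\log d}{\log d},\qquad\lambda_*=\frac{1+\varepsilon}{8d}.$$
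Call a finite configuration *admissible* if the origin is red and no lattice vertex is blue.

**Proposition 7 (population gap).** Let $K$ be a sufficiently large constant and let $\lambda\ge\lambda_*$. Let $W$ be the union of a column $H$ and its four adjacent columns. Let $\mathcal B$ consist of the finite configurations on $W$ with no red vertex such that:

- $H$ has fewer than $d^4$ occupied vertices; and
- either $H$ has at least $d^{1/4}$ occupied vertices, or an adjacent column has at least $d^4$.

Then $V(\eta)\to0$ as $d\to\infty$, uniformly in $\lambda$, in $H$, and over restrictions $\eta$ of admissible configurations.

Fix an adversary. Rescale time so that red has rate $\lambda_*$ and blue has rate $\beta=\lambda_*/\lambda\le1$. Give each directed edge a red Poisson clock of rate $\lambda_*$ and a blue Poisson clock of rate $1$. Each blue ring is effective with probability $\beta$. These clocks drive the controlled process in the usual way, and $(\mathcal F_t)$ denotes their filtration.

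Let $O_t$ be the occupied subset of $W$ at time $t$, and let $S_t=O_t\cap H$. Vertices that are red initially count as born at time $0$. Set
$$k=12,\quad\delta=(\log d)^{-5},\quad\ell=\lfloor(\log d)/500\rfloor,\quad L=k+\ell,\quad T=4\ell+1.$$
Then $e^{10T}\le d^{1/10}$ and $2d\lambda_*\le1$.

### 4.1 Fast routes

Suppose that $v\in H$ is born at time $t$, and put $t_1=t+k\delta$. A *route* from $v$ is a path $\gamma=(v_0=v,v_1,\dots,v_L)$ in $H$ whose steps use distinct coordinate axes. Its *forward* edges are the directed edges $(v_{i-1},v_i)$.

There are at least $\frac12(2d)^L$ routes. So the law of a uniform route is at most twice the law of simple random walk.

Call $\gamma$ *fast* if both of the following hold.

1. For $1\le i\le k$, the red clock of $(v_{i-1},v_i)$ rings in $(t+(i-1)\delta,\,t+i\delta]$.
2. Run an auxiliary chase-escape process on $v_{k-1},\dots,v_L$ from time $t_1$, with $v_{k-1}$ blue, $v_k$ red and the rest white. Use only forward clocks, and treat every blue ring as effective. Then $v_L$ turns red by time $t+T$.

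We estimate the second condition by the Catalan count of [DJT]. On an infinite path, the number of red vertices is a random walk with up-probability $\lambda_*/(1+\lambda_*)$. If its first $2\ell$ steps form a Dyck path, then red advances $\ell$ steps. Independently, these steps take total time at most $4\ell$ with probability at least $\frac12$. So the second condition has probability at least
$$\frac1{2(\ell+1)}\binom{2\ell}{\ell}\Big(\frac{\lambda_*}{(1+\lambda_*)^2}\Big)^{\ell}.$$

Given $\mathcal F_t$, the expected number of fast routes is therefore a deterministic number $\mu$ satisfying
$$\mu\ge c\,\delta^k\ell^{-3/2}(1+\varepsilon)^\ell\ge10, \tag{3}$$
provided $K$ is large enough. This fixes $K$.

### 4.2 Obstructions

Fix a route $\gamma$. A *chain* is a self-avoiding path, possibly of length zero, such that:

- no vertex except possibly the first lies on $\gamma$; and
- its red clocks ring at increasing times in $(t,t+T]$.

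Call $\gamma$ *obstructed* if one of the following occurs.

- **(O1)** $v_i\in O_t$ for some $i\ge1$.
- **(O2)** For some $i\le k$ and some neighbour $u$ of $v_i$, a clock on $(u,v_i)$ other than a forward red clock rings in $(t,t_1]$. In addition, either $u=\mathfrak b$, or $u$ ends a chain that starts in $\gamma\cup S_t\cup H^c$ and is completed by time $t_1$.
- **(O3)** A chain starting on $\gamma$ leaves $H$.
- **(O4)** A chain starting at some $v_i$ with $i\ge k$ ends at $z\in H$, and a vertex-disjoint chain starting in $O_t\cup W^c$ ends at a neighbour of $z$.
- **(O5)** Two chains starting on $\gamma$ form a tree together with $\gamma$, and their ends are adjacent in $\mathbb Z^d$ but not in that tree.

Being fast depends only on forward red clocks and on blue clocks after $t_1$. Being obstructed depends on neither. So the two events are independent given $\mathcal F_t$.

**Lemma 8.** If $\gamma$ is fast and unobstructed, then $v_L$ becomes occupied, and $v_{i-1}$ is the parent of $v_i$ for every $1\le i\le L$.

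*Proof.* Since (O1) fails, $v_1,\dots,v_L$ are white at time $t$.

Take any vertex of $W$ that lies on $\gamma$ or is occupied by time $t+T$. Follow its parents until first reaching $\gamma\cup O_t\cup W^c$, and call the vertex reached its *root*. The ancestral path from the root is a chain.

Since (O2) fails, none of $v_0,\dots,v_k$ dies during $(t,t_1]$, and during that interval they can be born only along forward edges. As $\gamma$ is fast, they are all red at time $t_1$, with the stated parents.

Let $\mathcal T$ be the finite tree formed by $\gamma$ and the ancestral paths rooted on $\gamma$, oriented away from $v_0$. Let $\mathcal T'$ be the subtree starting at $v_k$.

A vertex $z\in\mathcal T'$ lies in $H$, since (O3) fails. It is not in $O_t$, so it is not adjacent to $\mathfrak b$. Any neighbour of $z$ occupied by time $t+T$ has its root on $\gamma$, since (O4) fails. That neighbour is adjacent to $z$ in $\mathcal T$, since (O5) fails.

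Up to time $t+T$, a vertex of $\mathcal T'$ can therefore be killed only by its predecessor in $\mathcal T$. Indeed, if it were killed by a successor, that successor would have been killed earlier by one of its own successors. Continuing in this way gives an infinite descent in a finite tree.

Now compare with the auxiliary process, until it reaches $v_L$. Induction over clock rings shows that, among $v_k,\dots,v_L$:

- every vertex that is actually blue is blue in the auxiliary process;
- every vertex occupied in the auxiliary process is actually occupied.

Hence $v_L$ becomes occupied. Its parent is a neighbour in $\mathcal T$ that was occupied before it, and so is $v_{L-1}$. Downward induction identifies the remaining parents. ∎

### 4.3 Most vertices are rarely obstructed

Let $\psi(v)$ be the conditional probability, given $\mathcal F_t$, that a uniformly chosen route from $v$ is obstructed. Call $v$ *exposed* if $\psi(v)\le(\log d)^{-3}$. This property is determined at the birth of $v$.

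**Lemma 9.** If the final occupied sets $S\subset H$ and $O\subset W$ satisfy $1\le|S|\le d^4$ and $|O|\le5d^7$, then at least half the vertices of $S$ are exposed.

*Proof.* The red clocks of $j$ given distinct edges ring in a prescribed order, within a time interval of length $\tau$, with probability at most
$$(\lambda_*\tau)^j/j!\le(2d)^{-j}\,\tau^j/j!. \tag{4}$$
In a union bound we may thus replace a chain by a $j$-step simple random walk carrying weight $\tau^j/j!$. The walk may be read in either direction, and edge-disjoint paths contribute independent factors. Replacing $\gamma$ by a simple random walk costs a factor $2$. Each step of such a walk changes column with probability $2/d$.

*Event (O1)* has probability at most $2\sum_{i=1}^L\mathsf P^i(v,S_t)$.

*Event (O2).* Fix $i\le k$, and count the eligible neighbours $u$ using (4) with $\tau=1$.

- Chains from $\gamma$ contribute at most $e(L+1)$ in expectation.
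- Chains from $H^c$ contribute at most $2d\sum_j\frac1{j!}\frac{2(j+1)}d\le C$.
- Chains from $S_t$ contribute at most $4d\sum_j\frac1{j!}\mathsf P^{i+j+1}(v,S_t)$.

The required ring on $(u,v_i)$ is independent of the chain and has probability at most $2k\delta$. So (O2) has probability at most
$$C\delta L+C\delta d\sum_{i=0}^k\sum_{j\ge0}\frac1{j!}\mathsf P^{i+j+1}(v,S_t).$$

*Event (O3)* has probability at most $2(L+1)Te^T/d$.

*Event (O4).* The edge between the two chains needs no ring, and so contributes a factor $2d$. If the second chain starts outside $W$, then the walk from $z$ back to its start changes column at least twice. This case contributes at most $CLT^2e^{2T}/d$. If the second chain starts in $O_t$, the contribution is at most
$$4d\sum_{i=k}^L\sum_{j,j'\ge0}\frac{T^{j+j'}}{j!\,j'!}\,\mathsf P^{i+j+j'+1}(v,O_t).$$

*Event (O5).* The shape of the tree is specified by two attachment points on $\gamma$ and at most three path lengths. The tree distance $j$ between the two ends is odd and at least $3$. A $j$-step walk ends next to its start with probability
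$$2d\,\mathsf P^{j+1}(0,0)\le2d\,\mathsf P^4(0,0)\le3/(2d).$$
So (O5) has probability at most $CL^2e^{3T}/d$.

These bounds only increase if $S_t,O_t$ are replaced by $S,O$. Lemma 6 gives
$$\|\mathsf P^j\mathbf 1_S\|_2\le(C\log d/d)^{j/2}|S|^{1/2}\qquad(j\le12).$$
Since $\mathsf P$ is a contraction, it follows that
$$\sum_{v\in S}\mathsf P^j(v,S)\le C\frac{\log d}d|S|\qquad(j\ge1),$$
where the case $j=1$ uses the first part of Lemma 6. Similarly,
$$\sum_{v\in S}\mathsf P^j(v,O)\le\Big(\frac{C\log d}d\Big)^6\sqrt{|S||O|}\le d^{-2}|S|\qquad(j\ge12).$$
Adding the five estimates and averaging over $v\in S$ yields
$$\frac1{|S|}\sum_{v\in S}\psi(v)\le C\delta\log d+d^{-1/2}\le C(\log d)^{-4}.$$
Markov's inequality finishes the proof. ∎

### 4.4 Proof of Proposition 7

**Step 1: adjacent columns.** List the vertices of an adjacent column in order of birth. Call such a vertex a *success* if, after its birth, its red clock towards $H$ rings before any blue clock pointing to it. This has probability at least
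$$\frac{\lambda_*}{\lambda_*+2d+1}\ge\frac1{20d^2}.$$
Given the past at its birth, the outcome depends on clocks that no earlier trial uses. So the successes dominate independent Bernoulli trials with this parameter.

Each success ensures that a different vertex of $H$ is occupied. Hence, outside an event of probability $o(1)$:

- an adjacent population of at least $d^4$ forces at least $d$ occupied vertices in $H$;
- an adjacent population of at least $d^7$ forces at least $d^4$ occupied vertices in $H$.

It remains to show that the process ends with
$$d^{1/4}\le|S|<d^4,\qquad|O|\le5d^7 \tag{5}$$
with probability $o(1)$.

**Step 2: concentration.** List the exposed vertices as $u_1,u_2,\dots$ in order of birth, breaking ties at time $0$ arbitrarily. Their birth times $s_i$ are stopping times. Let $Z_i$ count the fast routes from $u_i$, and let $Z_i'$ count those that are also obstructed. If $u_i$ does not exist, put $Z_i=\mu$ and $Z'_i=0$. The independence noted in §4.2 gives
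$$EZ_i'\le\mu(\log d)^{-3}. \tag{6}$$

Let $i\le j$ and condition on $\mathcal F_{s_j}$. Then $Z_j-\mu$ has mean zero. The events that a route $\gamma$ from $u_i$ and a route $\gamma'$ from $u_j$ are fast are conditionally independent, unless $s_j<s_i+T$ and the routes share a forward edge.

Since the $u_j$ are distinct, $\sum_{j=i}^nE[(Z_i-\mu)(Z_j-\mu)]$ is at most the expected number of pairs $(\gamma,\gamma')$ such that:

- $\gamma$ is a route from $u_i$;
- $\gamma'$ is any route sharing a forward edge with $\gamma$;
- along each route, the red clocks ring in order during $(s_i,s_i+2T]$.

By (4), the sum over $\gamma$ contributes at most $e^{2T}$. Given $\gamma$, choose which steps of $\gamma'$ are shared, in at most $2^L$ ways. Choose the position on $\gamma$ of the first shared edge, in at most $L$ ways. The directions of the unshared steps then determine $\gamma'$. Their clocks are independent of those of $\gamma$, so by (4) they contribute at most $e^{2T}$.

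The total is at most $L2^Le^{4T}\le d^{1/10}$. Therefore
$$E\Big(\sum_{i\le n}(Z_i-\mu)\Big)^2\le2nd^{1/10}. \tag{7}$$

Apply Chebyshev's inequality with (7), and Markov's inequality with (6), to each power of two $n\in[d^{1/4}/4,\,d^4]$. There are $O(\log d)$ such values. With probability $1-O((\log d)^{-2})$, all of them satisfy
$$\sum_{i\le n}(Z_i-Z_i')\ge n(\mu-1)-n\mu/2\ge4n, \tag{8}$$
where the last step uses (3).

**Step 3: too many descendants.** Suppose that (5) and (8) both hold. Choose a power of two $n$ with $|S|/4<n\le|S|/2$. By Lemma 9, the vertices $u_1,\dots,u_n$ exist. By (8), they start more than $|S|$ fast unobstructed routes.

By Lemma 8, each of these routes ends in $S$. Each is also determined by its endpoint, since it consists of the last $L$ steps of that vertex's ancestry. So there are at most $|S|$ such routes, a contradiction. ∎

### 4.5 Conclusion

The lower bound in Theorem 1 is (1). For the upper bound, let $\lambda\ge\lambda_*$ and apply Lemma 5 with the sets of Proposition 7.

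Suppose that the process dies out with $N_0\ge d^{1/4}$. Then either $0$ is bad, or $0$ lies in a finite component of $\{x:N_x\ge d^4\}$. Every outside neighbour of such a component is bad. Hence, uniformly in $\lambda\ge\lambda_*$ and over admissible initial configurations,
$$P(A^c,\ \text{the final value of }N_0\text{ is at least }d^{1/4})=o(1). \tag{9}$$

Put $n=\lceil d^{1/4}\rceil$. With positive probability, the first $n$ transitions are births in $H_0$. The resulting configuration is admissible, and by (9) the process survives from it with probability $1-o(1)$. Thus $P_\lambda(A)>0$ for every $\lambda\ge\lambda_*$.

Finally, take $\lambda=a/(2d)$ with $a>1/4$, and use the standard initial configuration. Suppose that the occupied set has so far been an induced tree in $H_0$ with fewer than $n$ vertices. Then a red vertex dies at rate $1$ if its parent is blue, and at rate $0$ otherwise.

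Two vertices of $\mathbb Z^d$ have at most two common neighbours. So each red vertex has $2d-O(n)$ white neighbours in $H_0$ that touch no other occupied vertex. The next jump can therefore be coupled with a jump of the birth-and-assassination process, with failure probability $O(n/d)$.

At most $2n$ jumps occur before the process dies out or reaches $n$ vertices. So the coupling fails with probability $O(d^{-1/2})$. The probabilities of ever occupying $n$ vertices of $\mathbb Z^d$, and $n$ vertices of $H_0$, are then both $\theta(a)+o(1)$. The first bounds $P_\lambda(A)$ from above. The second, together with (9), bounds it from below. ∎

## 5. Proof of Theorem 3

Partition $\mathbb Z^d$ into cubes $Q_x=sx+[0,s)^d$, where $s=\lfloor R/2\rfloor$, and put $n=s^d$. Call two cubes adjacent if their indices are at sup-distance $1$.

Adjacent cubes are completely joined in $\mathbb Z^d_R$. Every degree is at most $7^dn$. Edges join only cubes whose indices are within distance $3$.

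For $x\in\mathbb Z^2\times\{0\}^{d-2}$, let $W_x$ be the union of the cubes within distance $4$ of $Q_x$. Let $\mathcal B_x$ consist of the configurations with no red in which $Q_x$ is empty but an adjacent cube is not. We bound $V_x$ at the standard initial configuration. Write $\bar\lambda=\min(\lambda,1)$ and $p=\bar\lambda/(3\cdot7^d)$.

**Populations near an empty cube are small.** Let $Q,Q'\subset W_x$ be adjacent cubes, and let $m\le n/2$. Consider the transitions that are either deaths in $Q$ or births from $Q$ into $Q'$.

While $Q'$ has fewer than $m$ occupied vertices, each red vertex of $Q$ gives birth into $Q'$ at rate at least $\lambda n/2$. It dies at rate at most $7^dn$. So each of these transitions is a birth with conditional probability at least $p$. By a Chernoff bound, with probability at most $e^{-m/4}$ the cube $Q$ ends with at least $2m/p$ blue vertices while $Q'$ ends with fewer than $m$ occupied vertices.

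Fix $m_0\ge1$ and put $m_j=m_0(2/p)^j$. Suppose that $m_3\le n/2$. Outside an event of probability $9^de^{-m_0/4}$, ending in $\mathcal B_x$ forces each cube at distance $j\le4$ from $Q_x$ to have fewer than $m_j$ occupied vertices. Then $W_x$ has fewer than $M=9^dm_4$ occupied vertices.

**Small populations cannot stop red.** Suppose that $Q_x$ is empty and $W_x$ has fewer than $M$ occupied vertices. A red vertex in a cube adjacent to $Q_x$ has all its lattice neighbours in $W_x$. It therefore dies at rate at most $M+1$, while it gives birth into $Q_x$ at rate $\lambda n$.

Ending in $\mathcal B_x$ requires the first transition of these two kinds to be a death. Hence
$$V_x\le9^de^{-m_0/4}+\frac{M+1}{\lambda n}\le9^de^{-m_0/4}+\frac{C'_dm_0}{\bar\lambda^5n}.$$

Choose $q$ with $\phi(q)<1$. Take $m_0$ large, and then take $C_d$ large. For all large $R$ and all $\lambda\ge C_dR^{-d/5}$, we have $m_3\le n/2$ and $V_x\le q$.

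On $A^c$, the nonempty cubes indexed by $\mathbb Z^2\times\{0\}^{d-2}$ form a finite set containing $Q_0$. So $0$ is surrounded by a $*$-circuit of bad sites. Lemma 5 gives $P_\lambda(A^c)\le\phi(q)<1$. ∎

## References

[AK] D. Aldous and W. Krebs, *The "birth-and-assassination" process*, Statist. Probab. Lett. 10 (1990), 427–430.

[B+] E. Bailey et al., *Chase-escape with conversion as a multiple sclerosis lesion model*, arXiv:2507.21235.

[BHJR] E. Bernstein, C. Hamblen, M. Junge and L. Reeves, *Chase-escape on the configuration model*, arXiv:2112.07696.

[Bo] C. Bordenave, *Extinction probability and total progeny of predator-prey dynamics on infinite trees*, Electron. J. Probab. 19 (2014), no. 20.

[DJT] R. Durrett, M. Junge and S. Tang, *Coexistence in chase-escape*, Electron. Commun. Probab. 25 (2020), no. 22; arXiv:1807.05594.

[KGD] A. Kumar, P. Grassberger and D. Dhar, *Chase-escape percolation on the 2D square lattice*, Physica A (2021), 126072.

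[Ko] G. Kordzakhia, *The escape model on a homogeneous tree*, Electron. Commun. Probab. 10 (2005), 113–124.

[Kor] I. Kortchemski, *A predator-prey SIR type dynamics on large complete graphs with three phase transitions*, Stochastic Process. Appl. 125 (2015), 886–917.

[TKL] S. Tang, G. Kordzakhia and S. P. Lalley, *Phase transition for the chase-escape model on 2D lattices*, arXiv:1807.08387.

[W] J. C. Wierman, *Substitution method critical probability bounds for the square lattice site percolation model*, Combin. Probab. Comput. 4 (1995), 181–188.
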